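\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PX}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DPX}{\mathscr{D}(\PX)}
\newcommand{\SPX}{\mathcal{S}(\PX)}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\eps}{\varepsilon}

\title{Distribution equivalence of partially linear structural equation models with arbitrary noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all partially linear additive structural equation models that generate a given distribution when the noise variables have arbitrary positive densities. Rothenh\"ausler, Ernest and B\"uhlmann solved this problem for Gaussian noise. Our solution consists of four explicit elimination rules, and it requires neither faithfulness nor smoothness or moments of the noise. It implies that equivalent models have the same Gaussian nodes, and that the residuals at these nodes differ by a constant rotation.

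We also settle for which noise distributions the rest of the Gaussian theory survives. The graphical and transformational characterizations extend to all noise that is not log-gamma. The description of causal orderings by pairwise constraints extends to all noise that is neither log-gamma nor logit-beta. These exceptions cannot be removed. In particular, for every log-gamma law and every $p\ge3$ there is a faithful distribution on $p$ variables that is generated by exactly two models, whose graphs differ in $2p-3$ edge orientations.
\end{abstract}

\section{Introduction}

Observational data can support a causal statement only if the statement holds in every admissible model of the data. For each model class one would therefore like to know all of its members that generate a given distribution.

For additive structural equation models in which linear and nonlinear edges may be mixed, Rothenh\"ausler, Ernest and B\"uhlmann \cite{REB} gave the answer under Gaussian noise. They also pointed out that other noise distributions can destroy identifiability. In this paper we give the answer for every noise distribution with a positive density.

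Section~\ref{s:problem} sets up the problem, Section~\ref{s:related} describes earlier results, and Section~\ref{s:contrib} lists ours.

\subsection{Problem description and notation}\label{s:problem}

Let $X=(X_1,\dots,X_p)$ have distribution $\PX$. For a directed acyclic graph (DAG) $D$ on $\{1,\dots,p\}$, we write $\pa_D(j)$ for the parents of $j$. A \emph{source} is a node without parents. An edge $i\to j$ is \emph{covered} if $\pa_D(j)=\pa_D(i)\cup\{i\}$. A \emph{causal ordering} of $D$ is a list of the nodes in which parents precede their children. Faithfulness, $v$-structures and Markov equivalence have their usual meaning.

\subsubsection{The model class}

By a \emph{model} we mean a system of equations
\begin{equation}\label{e:model}
X_j=\sum_{i\in\pa_D(j)}f_{j,i}(X_i)+\eps_j,\qquad j=1,\dots,p,
\end{equation}
where the $f_{j,i}\in C^2(\R)$ are nonconstant and the $\eps_j$ are independent with almost everywhere positive densities $q_j$. These are the generalized partially linear structural equation models of \cite[Definition~4.1]{REB}, without the moment conditions imposed there. We identify equations that differ only by moving constants between the $f_{j,i}$ and $\eps_j$.

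Two families of noise densities play a special role. With $t=\tau e^{\lambda z}$, where $\tau>0$ and the \emph{exponent} $\lambda$ is nonzero, they are
\[
\begin{array}{lll}
\text{\emph{log-gamma}:}& q(z)\propto t^be^{-t},& b>0,\\[2pt]
\text{\emph{logit-beta}:}& q(z)\propto t^b(1+t)^{-\gamma},& 0<b<\gamma.
\end{array}
\]
The Gumbel distribution belongs to the first family and the logistic distribution to the second. Laplace and Student distributions and finite Gaussian mixtures belong to neither.

\begin{defn}\label{d:edges}
An edge $i\to j$ of a model is
\begin{itemize}
\item a \emph{Gaussian edge} if $\eps_i$ and $\eps_j$ are Gaussian and $f_{j,i}$ is affine;
\item a \emph{gamma edge} if $\eps_j$ is log-gamma with exponent $\mu$, and $e^{-\mu f_{j,i}(x)}\propto\beta+e^{\lambda x}$ for some $\beta\ge0$ and $\lambda\neq0$;
\item a \emph{beta edge} if $i$ is a source, $i$ is the only parent of $j$, and the density of $(X_i,X_j)$ is proportional to
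\begin{equation}\label{e:beta}
u^av^b(\pi_{00}+\pi_{10}u+\pi_{01}v+\pi_{11}uv)^{-\gamma},\qquad u=e^{\lambda x_i},\quad v=e^{\mu x_j},
\end{equation}
where $\lambda\mu\ne0$ and $\pi$ is an invertible matrix with nonnegative entries.
\end{itemize}
\end{defn}

Both families of conditional distributions of \eqref{e:beta} are logit-beta location families. Such a pair therefore satisfies \eqref{e:model} in both directions.

\subsubsection{The task: finding all models that generate $\PX$}

Let $\SPX$ be the set of causal orderings of models that generate $\PX$. Each ordering in $\SPX$ belongs to exactly one such model, because the equation of a node can be read off from its conditional distribution given its predecessors. Given one model, we want to find $\SPX$ and the model attached to each of its elements.

Under faithfulness one is also interested in the \emph{distribution equivalence class} $\DPX$. It consists of the DAGs to which $\PX$ is faithful and which carry a model that generates $\PX$. Let $G_{\DPX}$ be their common skeleton, with an edge directed exactly when all members of $\DPX$ agree on its direction.

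\subsection{Related work}\label{s:related}

\subsubsection{Gaussian noise}

The closest work is \cite{REB}. For Gaussian noise it proves that (A) $\DPX$ is represented by $G_{\DPX}$, (B) $\DPX$ is connected by reversals of covered linear edges, (C) standardized residuals of equivalent models are constant rotations of one another, and (D) $\SPX$ is described by pairwise constraints. Its functional lemma allows the competing model to have other noise, as long as the first model is entirely Gaussian. It also shows that sufficiently small departures from Gaussianity cannot enlarge $\DPX$.

\subsubsection{Linear models}

Linear models with non-Gaussian noise are identifiable among linear models \cite{Shimizu}. Hoyer et al.\ \cite{Hoyer08} describe the equivalence classes of linear models with a mixture of Gaussian and non-Gaussian noise. Later work treats faster algorithms \cite{Cai} and latent variables and cycles \cite{Dai}. These results compare a linear model only with other linear models.

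\subsubsection{Nonlinear models with general noise}

Hoyer et al.\ \cite{Hoyer09} prove generic identifiability for two variables and give a reversible example with Gumbel noise. Zhang and Hyv\"arinen \cite[Theorem~8 and Corollary~9]{ZH} show that a reversible pair has Gaussian, log-gamma or logit-beta noise. They call the last two families log-mix-lin-exp and generalized mixtures of two exponentials. Their result assumes three derivatives of all functions and densities, together with a nondegeneracy condition.

Peters et al.\ \cite{Peters} deduce identifiability for $p$ variables when suitable conditional pairs are identifiable. This is a sufficient condition for uniqueness, and it does not describe the equivalent models when uniqueness fails. We borrow their idea of examining a sink of one model together with its last child in the other. See \cite{Ni} for a recent survey. We are not aware of an earlier description of the equivalence classes of \eqref{e:model} with general noise and $p\geq3$.

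\subsection{Our contribution}\label{s:contrib}

We label our results to match those of \cite{REB}.
\begin{enumerate}
\item[(A)] If there is no gamma edge, $G_{\DPX}$ represents $\DPX$ (Theorem~\ref{t:faith}).
\item[(B)] Under the same condition, $\DPX$ is connected by reversals of covered Gaussian and beta edges (Theorem~\ref{t:faith}).
\item[(C)] For every model, the set of nodes with Gaussian noise is identifiable, and their residuals are identifiable up to a constant rotation. A non-source node whose noise is not Gaussian, log-gamma or logit-beta has an identifiable equation, whatever the rest of the model is (Theorem~\ref{t:func}).
\item[(D)] For every model, four elimination rules produce exactly the orderings in $\SPX$ and their models (Theorem~\ref{t:main}). This is the main result. Without beta and gamma edges it reduces to pairwise constraints (Theorem~\ref{t:order}).
\end{enumerate}
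Faithfulness is used only in (A) and (B). Theorem~\ref{t:sharp} shows that each excluded noise distribution gives a counterexample to the statement from which it is excluded.

\section{Characterization of equivalent models}

We begin with the faithful case in Section~\ref{s:faith}, give the general results in Section~\ref{s:general}, and examine the two exceptional families in Section~\ref{s:sharp}. All proofs are in the appendix.

\subsection{Graphical and transformational characterizations under faithfulness}\label{s:faith}

A \emph{consistent DAG extension} of $G_{\DPX}$ is obtained by orienting its undirected edges without creating a cycle or a new $v$-structure.

\begin{thm}\label{t:faith}
Let $\PX$ be generated by a model without gamma edges, and let it be faithful to the DAG of this model.
\begin{enumerate}
\item[(a)] $\DPX$ is the set of consistent DAG extensions of $G_{\DPX}$.
\item[(b)] Let $i\to j$ be covered in $D\in\DPX$. If it is a Gaussian or beta edge of the model with DAG $D$, then reversing it gives a member of $\DPX$. Otherwise $i\to j$ in every member of $\DPX$.
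\item[(c)] Any two members of $\DPX$ are connected by a sequence of reversals of distinct covered Gaussian or beta edges.
\end{enumerate}
\end{thm}

The hypothesis on gamma edges holds whenever no non-source node has log-gamma noise. It concerns only one model for $\PX$. The competing models are unrestricted, here and in all results below.

\subsection{Characterizations without faithfulness}\label{s:general}

\subsubsection{Functional characterization}

For a model $M$, let $N$ be the set of nodes with Gaussian noise. Define the residual functions by
\[
F_j(x)=x_j-\sum_{i\in\pa_D(j)}f_{j,i}(x_i)\quad(j\notin N),\qquad
F_j(x)=\frac{x_j-\sum_{i\in\pa_D(j)}f_{j,i}(x_i)-\EE\eps_j}{\mathrm{Var}(\eps_j)^{1/2}}\quad(j\in N),
\]
and write $F=(F_1,\dots,F_p)^t$ and $F_N=(F_j)_{j\in N}$.

\begin{thm}\label{t:func}
Let $M$ and $M'$ be any two models that generate the same distribution.
\begin{enumerate}
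\item[(a)] They have the same set $N$, and $F'_N=OF_N$ for a constant orthogonal matrix $O$.
\item[(b)] Let $j$ be a non-source node of $M$ whose noise is neither Gaussian nor log-gamma. If its noise is logit-beta, assume that $j$ has at least two parents. Then $j$ has the same parents, edge functions and noise distribution in $M$ and $M'$.
\item[(c)] If $M$ has no beta or gamma edge, every node outside $N$ has the same equation in $M$ and $M'$.
\end{enumerate}
\end{thm}

When $N$ contains all nodes, part (a) is the rotation theorem of \cite{REB}.

\subsubsection{Causal orderings in the absence of beta and gamma edges}

Let $\D F$ be the Jacobian of $F$ and $e_1,\dots,e_p$ the standard basis. Let $\mathcal V$ be the set of pairs $(i,j)$, $i\ne j$, that satisfy at least one of the following conditions:
\begin{equation}\label{e:V}
\begin{gathered}
e_j^t(\D F)^{-1}\partial_i^2F\not\equiv0;\\
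j\notin N\ \text{ and }\ \partial_iF_j\not\equiv0;\\
i\notin N\ \text{ and }\ e_j^t(\D F)^{-1}e_i\not\equiv0.
\end{gathered}
\end{equation}
The first condition is that of \cite{REB} and records nonlinearity. The second places a non-Gaussian node after its parents. The third places it before every variable on which its noise has a total effect.

\begin{thm}\label{t:order}
If $\PX$ is generated by a model without beta and gamma edges, then $\SPX$ is the set of orderings in which $i$ precedes $j$ for all $(i,j)\in\mathcal V$.
\end{thm}

The first condition in \eqref{e:V} does not depend on the noise. Hence replacing Gaussian noise by any noise outside the two exceptional families can only shrink $\SPX$. No closeness to the Gaussian distribution is needed.

\subsubsection{Causal orderings of an arbitrary model}

In general we build an ordering from its end, integrating out one variable at a time. The marginals that arise need not satisfy \eqref{e:model} in the original order. They do stay in a slightly larger class, in which each variable carries a univariate weight.

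Number the nodes so that $(1,\dots,p)$ is a causal ordering of the given model $M$. A \emph{product function} is a product of positive $C^2$ functions of single coordinates.

\begin{defn}
A \emph{state} is a set $W$ of nodes together with a factorization
\begin{equation}\label{e:state}
\rho_W(x)\propto\prod_{j\in W}h_j(x_j)\,\phi_j(x)
\end{equation}
of the density of $X_W$. The \emph{weights} $h_j$ are positive and measurable. The factor $\phi_j$ involves only coordinates $x_i$ with $i\in W$ and $i\le j$, and each node has one of three types.
\begin{itemize}
\item Type N: $\phi_j=e^{-F_j^2/2}$, where $F_j$ is a sum of univariate $C^2$ functions and $\partial_jF_j$ is a positive constant.
\item Type L: $\phi_j=e^{-T_j}$, where either $T_j=0$, or $T_j=e^{\mu_jx_j}K_j$ with $\mu_j\ne0$ and a nonconstant product function $K_j$ of earlier coordinates.
\item Type R: $\phi_j$ is the conditional density of $X_j$ given its parents in $M$, where $j$ is a non-source node of $M$ whose noise is neither Gaussian nor log-gamma.
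\end{itemize}
\end{defn}

The \emph{initial state} contains all nodes. The nodes in $N$ have type N, with their residual functions $F_j$. The other sources have type L with $T_j=0$. A non-source node with log-gamma noise has conditional density proportional to $T_j^{b_j}e^{-T_j}$, where $T_j=\tau_je^{\mu_jF_j}$, and it has type L with this $T_j$. The remaining nodes have type R. The weights collect the densities of the non-Gaussian sources and the univariate factors of the functions $T_j^{b_j}$.

Fix a state and $s\in W$. The \emph{children} $c_1<\dots<c_m$ of $s$ in the state are the nodes $c\neq s$ for which $\phi_c$ depends on $x_s$. Each rule below deletes $s$, $h_s$ and $\phi_s$, makes the stated changes, and returns an output.

\begin{enumerate}
\item[(E1)] \emph{Condition:} $m=0$, and $s$ has type R or $T_s=0$.

The output is $\phi_s$ in the first case and $h_s$ in the second. Nothing else changes.

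\item[(E2)] \emph{Condition:} $s$ and its children have type N, and each $\alpha_k=\partial_sF_{c_k}$ is constant.

Put $G_0=F_s$, $d_0=\partial_sF_s$ and $d_k=(d_{k-1}^2+\alpha_k^2)^{1/2}$. For $k=1,\dots,m$ set
\begin{equation}\label{e:rot}
G_k=\frac{d_{k-1}G_{k-1}+\alpha_kF_{c_k}}{d_k},\qquad
F_{c_k}^{\rm new}=\frac{d_{k-1}F_{c_k}-\alpha_kG_{k-1}}{d_k}.
\end{equation}
The output is $e^{-G_m^2/2}$.

\item[(E3)] \emph{Condition:} $s$ and its children have type L, and there are constants $\lambda\ne0$, $\beta_k\ge0$, $a$ and $\kappa$ such that, with $u=e^{\lambda x_s}$,
\[
T_s=uA_0,\qquad T_{c_k}=(\beta_k+u)A_k,\qquad h_s\propto u^ae^{-\kappa u}.
\]
Here the $A_k$ do not involve $x_s$, their sum $A=A_0+\dots+A_m$ is not identically zero, and $\kappa+A$ is a product function.

The output is $u^ae^{-u(\kappa+A)}$. Replace $T_{c_k}$ by $\beta_kA_k$, and multiply the univariate factors of $(\kappa+A)^{-a}$ into the weights. If a new $T_{c_k}$ involves only $x_{c_k}$, multiply $e^{-T_{c_k}}$ into $h_{c_k}$ and set $T_{c_k}=0$.

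\item[(E4)] \emph{Condition:} $T_s=0$ and $m=1$, the child $c$ has type R and no other parent, and $h_s\phi_c$ has the form \eqref{e:beta} in $(x_s,x_c)$, up to a constant factor.

The output is \eqref{e:beta}. Give $c$ type L with $T_c=0$, and multiply $h_c$ by
\[
v^b(\pi_{00}+\pi_{01}v)^{a-\gamma}(\pi_{10}+\pi_{11}v)^{-a}.
\]
\end{enumerate}

\begin{thm}[All models that generate $\PX$]\label{t:main}
Let $\PX$ be generated by any model $M$.
\begin{enumerate}
\item[(a)] Consider a state reached from the initial state by the rules, and let $s\in W$. Then $X_s$ satisfies an equation of the form \eqref{e:model}, with parents in $W\setminus\{s\}$ and noise independent of $X_{W\setminus\{s\}}$, if and only if one of {\rm(E1)--(E4)} applies to $s$. In that case the output, normalized in $x_s$, is the conditional density of $X_s$ given $X_{W\setminus\{s\}}$, and the rule produces a state for $W\setminus\{s\}$.
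\item[(b)] An ordering belongs to $\SPX$ if and only if the rules can remove its nodes from last to first. The outputs then give the equations of the corresponding model.
\end{enumerate}
\end{thm}

\begin{example}\label{ex:three}
Write $u_j=e^{x_j}$. Let $X_1$ have density proportional to $u_1/((1+u_1)(2+u_1))$, and let
\[
X_2=-\log(2+e^{X_1})+\eps_2,\qquad X_3=-\log(1+e^{X_1})-X_2+\eps_3,
\]
where $-\eps_2$ and $-\eps_3$ are standard Gumbel. The initial state has $T_2=(2+u_1)u_2$, $T_3=(1+u_1)u_2u_3$ and weights $u_1,u_2^2,u_3$. Rule (E3) removes node $1$ with $A=u_2(1+u_3)$ and leaves
\[
T_2=0,\qquad T_3=u_2u_3,\qquad h_2=u_2e^{-2u_2},\qquad h_3=u_3/(1+u_3).
\]
Now no rule applies to node $3$, while (E3) removes node $2$ with $\kappa+A=2+u_3$. Thus $(3,2,1)\in\SPX$ and $(2,3,1)\notin\SPX$.
\end{example}

\subsection{Understanding the two exceptional families}\label{s:sharp}

In Example~\ref{ex:three} the three edges can be reversed together, although no proper nonempty subset of them can. This happens on every scale.

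\begin{thm}\label{t:sharp}
\begin{enumerate}
\item[(a)] For every log-gamma density $q$ and every $p\ge3$ there is a model with noise density $q$ at all non-source nodes such that
\[
\SPX=\{(1,2,\dots,p-1,p),\ (p,2,\dots,p-1,1)\}.
\]
Both DAGs are complete, and $\PX$ is faithful to both.
\item[(b)] For every logit-beta density $q$ there is a model with DAG $2\leftarrow1\to3$ and noise density $q$ at nodes $2$ and $3$ such that $\SPX$ contains $(2,1,3)$ and $(3,1,2)$ but not $(2,3,1)$.
\end{enumerate}
\end{thm}

In (a), the two members of $\DPX$ differ in $2p-3$ edges. Hence no moves that reverse a bounded number of edges can connect all distribution equivalence classes. Moreover, $G_{\DPX}$ has $p(p-1)$ consistent DAG extensions, so it does not represent $\DPX$. In neither (a) nor (b) is $\SPX$ described by pairwise constraints, and in both cases some non-Gaussian node changes its equation.

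Consequently, if the non-source noise is drawn from a given family of positive densities, the conclusions of Theorem~\ref{t:faith} hold for all such faithful models exactly when the family contains no log-gamma density. Those of Theorems~\ref{t:func}(c) and~\ref{t:order} hold for all such models exactly when it contains no log-gamma and no logit-beta density.

The difference is also computational. Under Theorem~\ref{t:order}, constraints of the form ``$i$ precedes $j$'' are compatible with $\PX$ exactly when their union with $\mathcal V$ is acyclic.

\begin{cor}\label{c:np}
Deciding whether some ordering in $\SPX$ satisfies a given list of such constraints is NP-hard, even for disjoint unions of isolated nodes and copies of Example~\ref{ex:three}.
\end{cor}

\section{Conclusion}

We have described all models \eqref{e:model} that generate a given distribution. Non-uniqueness has exactly three sources: rotations of Gaussian residuals, the beta rule (E4), and the gamma rule (E3). Only the last is incompatible with a theory based on single edge reversals. A search over covered edge reversals therefore reaches the whole class $\DPX$ when there is no gamma edge, and it can miss members otherwise.

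Our results concern the population distribution. They retain the additivity, the $C^2$ edge functions and the positivity of the densities assumed in \cite{REB}. We do not treat interactions between parents or noise with restricted support.

\appendix
\section{Appendix}

Section~\ref{a:two} proves two lemmas on pairs of variables. They give Theorem~\ref{t:main} in Section~\ref{a:main}, from which the other results follow. We use these published facts.
\begin{itemize}
\item Cram\'er's theorem \cite{Cramer}: if a sum of two independent random variables is Gaussian, each summand is Gaussian or constant.
\item Two DAGs are Markov equivalent if and only if they have the same skeleton and $v$-structures \cite{VP}.
\item Reversing a covered edge gives a Markov equivalent DAG, and any two Markov equivalent DAGs are connected by reversals of distinct covered edges \cite[Lemma~1 and Theorem~2]{Chickering}.
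\end{itemize}
Identities between densities are understood almost everywhere.

\subsection{Two lemmas on pairs of variables}\label{a:two}

For functions of $(x,y)$, write $U\approx U'$ if $U-U'$ is almost everywhere of the form $A(x)+B(y)$.

Let $q$ be a positive density and $\ell=\log q$. For $h\ne0$, the difference $\Delta_h\ell=\ell(\cdot+h)-\ell$ is not constant. Indeed, the constant would be zero because $q(\cdot+h)$ integrates to one, and a density cannot be periodic. For continuous $f$ it follows that
\begin{equation}\label{e:nontriv}
\log q(y-f(x))\approx0\quad\Longrightarrow\quad f\text{ is constant}.
\end{equation}

The first lemma uses the classical method for Levi-Civita functional equations.

\begin{lemm}\label{l:rank}
Let $q$ be a positive density and let $f,\xi,\zeta$ be continuous on $\R$, with $f$ nonconstant. If $\log q(y-f(x))\approx\xi(x)\zeta(y)$, then one of the following holds.
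\begin{enumerate}
\item[(i)] $q$ is Gaussian, and $\xi(x)$ and $\zeta(y)$ are nonconstant affine functions of $f(x)$ and $y$, respectively.
\item[(ii)] $q$ is log-gamma with some exponent $\mu$, and $\xi(x)$ and $\zeta(y)$ are nonconstant affine functions of $e^{-\mu f(x)}$ and $e^{\mu y}$, respectively.
\end{enumerate}
\end{lemm}

\begin{proof}
After shifting $f$ and $q$, assume that $0$ is interior to the range of $f$. Let $\ell=\log q$ and $E=\mathrm{span}\{1,\zeta\}$. There is a function $B$ such that $\ell(\cdot-f(x))\in B+E$ for almost every $x$. Translation is continuous for local convergence in measure, and $B+E$ is closed, so this holds for every $x$. Thus $\Delta_h\ell\in E$ for small $h$, and $E=\mathrm{span}\{1,\Delta_h\ell\}$ for small $h\neq0$.

Since $(\Delta_h\ell)(\cdot+k)=\Delta_{h+k}\ell-\Delta_k\ell$, the spaces $E$ and $E+\R\ell$ are invariant under small translations, hence under all translations. A basis $\mathbf b$ of $E+\R\ell$ therefore satisfies $\mathbf b(\cdot+h)=e^{hC}\mathbf b$ for some matrix $C$. By Fubini's theorem there is $y_0$ with $\mathbf b(y_0+h)=e^{hC}\mathbf b(y_0)$ for almost all $h$. So all these functions have smooth versions.

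It follows that $\ell',\ell''\in E$. As $\ell'$ is not constant, $\ell''=\mu\ell'+\text{const}$ for some $\mu$. Since $e^\ell$ is integrable, $q$ is Gaussian if $\mu=0$ and log-gamma otherwise. Accordingly $\ell(y-f(x))\approx\delta f(x)y$ or $\ell(y-f(x))\approx\delta e^{-\mu f(x)}e^{\mu y}$, with $\delta\ne0$. Taking differences in both $x$ and $y$ gives the claims about $\xi$ and $\zeta$.
\end{proof}

The list of noise families in the next lemma is due to \cite{ZH}, under the stronger assumptions described in Section~\ref{s:related}. We need it for measurable densities, together with the explicit joint density. Densities of the form \eqref{e:beta} are known from the theory of conditionally specified distributions \cite{ACS}, and the smoothing argument is of a standard kind \cite{Jarai}.

\begin{lemm}\label{l:pair}
Let $(X,Y)$ have a positive density $\rho$. Suppose that $Y=f(X)+\eps$ and $X=g(Y)+\eta$, where $f,g\in C^2(\R)$ are nonconstant, $\eps$ is independent of $X$, and $\eta$ is independent of $Y$. If $\eps$ is neither Gaussian nor log-gamma, then $\eta$ and $\eps$ are logit-beta with the same $\gamma$. Moreover, $\rho$ has the form \eqref{e:beta}, where $(\lambda,a)$ and $(\mu,b)$ are any chosen parameters of $\eta$ and $\eps$, and at most one entry of $\pi$ vanishes.
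\end{lemm}

\begin{proof}
The log-densities $\ell$ of $\eps$ and $\tilde\ell$ of $\eta$ satisfy
\begin{equation}\label{e:web}
\ell(y-f(x))-\tilde\ell(x-g(y))=A(x)+B(y)
\end{equation}
with measurable $A,B$. Call $(x,y)$ \emph{transversal} if $f'(x)g'(y)\ne1$. Near such a point, $y-f(x)$ and $x-g(y)$ form a $C^2$ coordinate system.

\emph{Step 1: for every $t$ there is a transversal point with $y-f(x)=t$ and $f'(x)\ne0$.}
Otherwise the nonempty open set $\{f'\ne0\}$ equals the closed set $\{x:f'(x)g'(t+f(x))=1\}$, so both equal $\R$. Then $f$ is strictly monotone and $g(t+f(x))=x-t'$ for a constant $t'$. Since $g$ is bounded on bounded sets, $f$ maps onto $\R$, and $g$ is strictly monotone too. The event $\{\eps>t\}$ therefore equals $\{\eta<t'\}$ or $\{\eta>t'\}$, and so it is independent of $Y$. This contradicts
\[
\EE[\arctan Y\mid\eps>t]>\EE\arctan(f(X)+t)>\EE[\arctan Y\mid\eps\le t].
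\]
The same statement holds with the two variables exchanged.

\emph{Step 2: regularity.}
Consider any measurable solution of \eqref{e:web} on an open rectangle $I\times J$, with $f$ nonconstant on $I$ and $g$ nonconstant on $J$. Assume that every value of $y-f(x)$, and every value of $x-g(y)$, is attained at a transversal point of the rectangle. We claim that all four functions have $C^2$ versions on the intervals where they are evaluated.

Choose a compact interval $I_0\subset I$ on which $f'\ne0$. The function
\[
x\mapsto\ell(y-f(x))-\tilde\ell(x-g(y))-A(x),\qquad x\in I_0,
\]
depends continuously on $y$ for convergence in measure. For almost every $y$ it is the constant $B(y)$. So $B$ has a continuous version, and by symmetry so does $A$.

In the coordinates near a transversal point, the left side of \eqref{e:web} has separated variables. Hence $A,B\in C^k$ implies $\ell,\tilde\ell\in C^k$ for $k=0,1,2$. Next, integrate \eqref{e:web} against a smooth density $\varphi(x)$ supported in the interior of $I_0$. This gives
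\[
B(y)+\text{const}=(\ell*\psi)(y)-\int\tilde\ell(z)\,\varphi(z+g(y))\,dz,\qquad\psi=(\varphi/|f'|)\circ (f|_{I_0})^{-1}\in C^1_c.
\]
With the symmetric formula, $\ell,\tilde\ell\in C^k$ implies $A,B\in C^{k+1}$ for $k=0,1$. Alternating the two implications proves the claim.

\emph{Step 3: a differential equation.}
By Step 1, the claim applies on $\R^2$. The mixed derivative of \eqref{e:web} gives
\begin{equation}\label{e:mixed}
\ell''(y-f(x))\,f'(x)=\tilde\ell''(x-g(y))\,g'(y).
\end{equation}
Let $\ell''(t)\ne0$; such $t$ exist because $\ell$ is not affine. On a small rectangle around the point from Step 1, all points are transversal and all factors in \eqref{e:mixed} are nonzero. There $w=\log|\ell''|$ and $\tilde w=\log|\tilde\ell''|$ satisfy another equation of the form \eqref{e:web}. By Step 2 they are $C^2$, so they also satisfy \eqref{e:mixed}. Dividing the two identities gives
\begin{equation}\label{e:curv}
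(w''/\ell'')(y-f(x))=(\tilde w''/\tilde\ell'')(x-g(y)).
\end{equation}
By transversality both sides are locally constant.

On a component of $\{\ell''\ne0\}$ we thus have $w''=\theta\ell''$ with constant $\theta$, and $w-\theta\ell$ is affine. At a finite endpoint of the component, $w$ would have to be bounded and also tend to $-\infty$. So the component is $\R$. Integrability of $e^\ell$ gives $\ell''<0$, and hence
\[
w''=-\theta e^w\qquad\text{on }\R.
\]
If $\theta=0$, then $w$ is affine and $\eps$ is Gaussian or log-gamma, which is excluded. If $\theta<0$, then $w$ is strictly convex and $(w')^2=2|\theta|e^w+\text{const}$, which forces a blow-up at a finite point. So $\theta>0$. Put $\gamma=2/\theta$. The functions given by
\[
e^{w(z)}=\gamma\mu^2t/(1+t)^2,\qquad t=\tau e^{\mu z},
\]
solve the equation and attain all initial values $(w,w')$. Therefore $\ell+\gamma\log(1+t)$ is affine in $z$, and $\eps$ is logit-beta. The same reasoning applies to $\tilde\ell$, with the same $\theta$ by \eqref{e:curv}.

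\emph{Step 4: the joint density.}
Put $u=e^{\lambda x}$, $v=e^{\mu y}$ and $\Pi=(\rho/(u^av^b))^{-1/\gamma}$. The factorization of $\rho$ through $\eps$ shows that $\Pi$ is affine in $v$ for fixed $x$. The factorization through $\eta$ shows that it is affine in $u$ for fixed $y$. So $\Pi=\pi_{00}+\pi_{10}u+\pi_{01}v+\pi_{11}uv$. Positivity for all $u,v>0$ makes the coefficients nonnegative. The ratio $(\pi_{01}+\pi_{11}u)/(\pi_{00}+\pi_{10}u)$ is proportional to $e^{-\mu f(x)}$, which is nonconstant, so $\pi$ is invertible.

If two entries vanished, $\pi$ would be diagonal or antidiagonal. Then $\rho$ would be the exponential of a linear function times a function of $\lambda x\pm\mu y$. Such a function is not integrable on $\R^2$.
\end{proof}

\subsection{Proof of the general characterization (Theorem~\ref{t:main})}\label{a:main}

An ordering lies in $\SPX$ exactly when each variable satisfies an equation \eqref{e:model} in its predecessors, with noise independent of them. So (b) follows from (a). We prove (a) by induction over the removals, together with the following invariant, which holds in the initial state.
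\begin{itemize}
\item[(I)] If $j$ has type N or R, then $\phi_j$ is, up to a constant factor, the conditional density of $X_j$ given $(X_i:i\in W,\ i<j)$.
\end{itemize}
By inspection of the rules, the nodes of type N are always those in $N\cap W$. Put $c_0=s$ and $c_{m+1}=p+1$.

\begin{lemm}\label{l:peel}
Assume {\rm(I)}, and suppose that no child of $s$ has type L. For $0\le k\le m$ and $c_k\le t<c_{k+1}$, the conditional density of $X_s$ given $(X_i:i\in W\setminus\{s\},\ i\le t)$ is proportional in $x_s$ to $h_s\phi_{c_0}\cdots\phi_{c_k}$. In particular, $h_s$ is constant if $s$ has type N or R, and it is proportional to the density of $X_s$ if $T_s=0$.
\end{lemm}

\begin{proof}
For $t=p$ this is \eqref{e:state}. The product for a given $k$ involves no coordinate beyond $c_k$, so $t$ can be lowered to $c_k$. For $k\geq1$, lowering $t$ from $c_k$ to $c_k-1$ divides the joint density by a constant multiple of $\phi_{c_k}$, by (I). This proves the first claim by downward induction. For the second, take $t=s$ and use (I).
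\end{proof}

\subsubsection{The rules are sufficient}

The conditional density of $X_s$ given the other variables in $W$ is proportional in $x_s$ to $h_s\phi_{c_0}\cdots\phi_{c_m}$. We check for each rule that this agrees with the output, and that integration over $x_s$ gives the stated update. In each case the output is a location family whose location is a sum of univariate $C^2$ functions.

For (E1), this is clear if $T_s=0$. If $s$ has type R, then $h_s$ is constant by Lemma~\ref{l:peel}.

For (E3), the product is proportional to $u^ae^{-u(\kappa+A)}\prod_{k\ge1}e^{-\beta_kA_k}$. Integrability gives $a>0$, and the integral of $u^ae^{-u(\kappa+A)}$ over $x_s$ is a constant times $(\kappa+A)^{-a}$.

For (E4), integrability gives $0<a<\gamma$, and the update is Euler's beta integral.

For (E2), $h_s$ is constant by Lemma~\ref{l:peel}. Each step of \eqref{e:rot} is a plane rotation, so
\[
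G_{k-1}^2+F_{c_k}^2=G_k^2+(F_{c_k}^{\rm new})^2.
\]
Moreover, $\partial_sG_k=d_k$ and $\partial_sF_{c_k}^{\rm new}=0$. Since $G_{k-1}$ involves no coordinate beyond $c_{k-1}$, the function $F_{c_k}^{\rm new}$ has the form required for type N. This gives the output and the update.

It remains to check (I). It persists for every factor that does not involve $x_s$, so only the children in (E2) need attention. Condition on $(X_i:i\in W\setminus\{s\},\ i<c_k)$. By Lemma~\ref{l:peel}, the conditional density of $X_s$ is $(2\pi)^{-1/2}d_{k-1}e^{-G_{k-1}^2/2}$. By (I), that of $(X_s,X_{c_k})$ is a constant times $e^{-(G_k^2+(F_{c_k}^{\rm new})^2)/2}$. Integration over $x_s$ gives (I) for $c_k$.

\subsubsection{The rules are necessary}

Suppose that the conditional density of $X_s$ is $q(x_s-g)$, where $g$ is a sum of univariate $C^2$ functions of the other coordinates in $W$. By \eqref{e:state}, $g$ involves no coordinate beyond $c_m$.

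Write $U\simeq U'$ if $U-U'$ is the sum of a function of $x_s$ and a function that does not involve $x_s$. With $\Lambda_k=\sum_{l=0}^k\log\phi_{c_l}$, we have
\begin{equation}\label{e:compare}
\log q(x_s-g)\simeq\Lambda_m.
\end{equation}
If all coordinates except $x_s$ and one other are fixed outside a null set, $\simeq$ turns into $\approx$. Apart from the case $T_j=0$, each $\phi_j$ is a conditional density of the kind occurring in \eqref{e:model}, times a product function. Its noise is Gaussian for type N, log-gamma for type L, and neither for type R. Thus \eqref{e:nontriv} and Lemma~\ref{l:rank} apply to the factors.

Call $\phi_s$ \emph{trivial} if it involves no coordinate other than $x_s$. Then $s$ has type N or $T_s=0$. In the first case $X_s$ is Gaussian by (I), so $q$ is Gaussian by Cram\'er's theorem. Hence
\begin{equation}\label{e:cramer}
\phi_s\text{ trivial and }q\text{ not Gaussian}\quad\Longrightarrow\quad T_s=0.
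\end{equation}

If $m=0$, then (E1) or (E2) applies unless $s$ has type L with $T_s\ne0$. So assume that $m\ge1$ or that $s$ has type L with $T_s\neq0$. Put $c=c_m$. Let $y=x_c$ if $m\ge1$, and otherwise let $y$ be a coordinate on which $K_s$ depends. In the variables $(x_s,y)$, relation \eqref{e:compare} reads $\log q(x_s-g)\approx\log\phi_c$. By \eqref{e:nontriv}, $g$ depends on $y$.

If $c$ has type N or L, then $\log\phi_c\approx\xi(y)\zeta(x_s)$ for continuous $\xi,\zeta$, and Lemma~\ref{l:rank} shows that $q$ is Gaussian or log-gamma. The following three cases are therefore exhaustive.

\medskip
\emph{Case 1: $q$ is Gaussian.}
We show by downward induction that $\Lambda_k\simeq x_sH_k$, with $H_k$ continuous and not involving $x_s$. For $k=m$ this is \eqref{e:compare}. If it holds for some $k\ge1$, then $\log\phi_{c_k}\approx x_sH_k$ in the variables $(x_s,x_{c_k})$. Alternative (ii) of Lemma~\ref{l:rank} would make a positive function a nonconstant affine function of $x_s$, which is impossible. So $c_k$ has type N and $\partial_sF_{c_k}$ is constant. Subtracting $\log\phi_{c_k}$ gives the claim for $k-1$.

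Finally, $\log\phi_s\simeq x_sH_0$. If $\phi_s$ is not trivial, Lemma~\ref{l:rank} with $\zeta(x_s)=x_s$ shows that $s$ has type N.

It remains to exclude $T_s=0$. In that case $h_s\phi_{c_1}\cdots\phi_{c_m}$ is proportional in $x_s$ to $q(x_s-g)$, so $\log h_s$ is a polynomial of degree at most two. By Lemma~\ref{l:peel}, $X_s$ is Gaussian. Cram\'er's theorem, applied to the equation of $s$ in $M$, gives $s\in N$. This contradicts type L. So (E2) applies.

\medskip
\emph{Case 2: $q$ is log-gamma with exponent $\lambda$.}
Put $u=e^{\lambda x_s}$. Then $q(x_s-g)\propto(uK)^ae^{-uK}$ for a product function $K$ of the other coordinates. We show by downward induction that $\Lambda_k\simeq-uH_k$, with $H_k$ continuous, not involving $x_s$, and \emph{nonnegative}. For $k=m$ take $H_m=K$.

Suppose that the claim holds for some $k\geq1$. Then $\log\phi_{c_k}\approx-uH_k$ in $(x_s,x_{c_k})$. Alternative (i) of Lemma~\ref{l:rank} would make $H_k$ a nonconstant affine function of $x_{c_k}$, contrary to $H_k\ge0$. So $c_k$ has type L, and the factor of $T_{c_k}$ that depends on $x_s$ is nonconstant, positive and affine in $u$. This means that $T_{c_k}=(\beta_k+u)A_k$ with $\beta_k\ge0$.

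Put $H_{k-1}=H_k-A_k$, so that $\Lambda_{k-1}\simeq-uH_{k-1}$. Since $\Lambda_{k-1}$ does not involve $x_{c_k}$, neither does $H_{k-1}$. As $\mu_{c_k}x_{c_k}\to-\infty$ we have $A_k\to0$, and so $H_{k-1}\ge0$. This completes the induction.

Finally, $\log\phi_s\simeq-uH_0$. If $\phi_s$ is not trivial, Lemma~\ref{l:rank} with $\zeta(x_s)=u$ shows that $s$ has type L and $\mu_s=\lambda$. Otherwise $T_s=0$ by \eqref{e:cramer}. In both cases $T_s=uA_0$, and $A\not\equiv0$ by our standing assumption. Comparing the two expressions for the conditional density gives
\[
h_s(x_s)\propto u^ae^{-u(K-A)}
\]
as a function of $x_s$, for almost all values of the other coordinates. Hence the continuous function $K-A$ is a constant $\kappa$, and (E3) applies.

\medskip
\emph{Case 3: $m\ge1$ and $c$ has type R.}
Let $Z=(X_i:i\in W\setminus\{s\},\ i<c)$. By (I), the noise $\eps_c$ is independent of $(X_s,Z)$. By assumption, $X_s-g$ is independent of $(X_c,Z)$. So Lemma~\ref{l:pair} applies to $(X_s,X_c)$ given $Z=z$, for almost every $z$. It shows that $q$ is logit-beta and that the conditional density has the form \eqref{e:beta}. Only the matrix $\pi=\pi(z)$ can depend on $z$, since the other parameters are those of $q$ and $q_c$.

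Both regression functions are additive. Hence the ratios
\[
\frac{\pi_{01}+\pi_{11}u}{\pi_{00}+\pi_{10}u}\qquad\text{and}\qquad\frac{\pi_{10}+\pi_{11}v}{\pi_{00}+\pi_{01}v}
\]
depend on $z$ only through multiplicative constants. A nonconstant ratio of affine functions determines its numerator and denominator up to scalars. So each row and each column of $\pi(z)$ has a direction that does not depend on $z$. Since at least three entries are nonzero, this determines $\pi(z)$ up to one scalar. Thus $(X_s,X_c)$ is independent of $Z$.

Consequently $s$ is the only parent of $c$, the function $g$ depends only on $x_c$, and $\log q(x_s-g)\simeq\log\phi_c$. By \eqref{e:compare}, $\Lambda_{m-1}\simeq0$. If $m\ge2$, this contradicts \eqref{e:nontriv} in the variables $(x_s,x_{c_{m-1}})$. So $m=1$, and \eqref{e:nontriv} also shows that $\phi_s$ is trivial. By \eqref{e:cramer}, $T_s=0$. By Lemma~\ref{l:peel}, $h_s\phi_c$ is proportional to the density of $(X_s,X_c)$. So (E4) applies. \qed

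\subsection{Proof of the functional characterization (Theorem~\ref{t:func})}

\begin{proof}[Proof of parts (a) and (b)]
Start from the initial state of $M$ and remove the nodes of a causal ordering of $M'$ from last to first. By Theorem~\ref{t:main}, the outputs are the equations of $M'$.

A node in $N$ can be removed only by (E2), which gives it Gaussian noise. A node $s\notin N$ receives log-gamma noise under (E3) and logit-beta noise under (E4). Under (E1), its noise is either $\eps_s$ or $X_s$, and $X_s$ is not Gaussian by Cram\'er's theorem. So the two sets $N$ agree. In (E2), $G_m$ is the standardized residual $F'_s$. The functions $F_j$, $j\in N$, are changed only by the constant rotations \eqref{e:rot}. This proves (a).

A node as in (b) has type R. It cannot be the child in (E4), since that child has logit-beta noise and one parent. So it keeps its factor until (E1) returns this factor as output.
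\end{proof}

For part (c) and the remaining theorems we use local moves. Let $i$ immediately precede $j$ in a causal ordering of a model for $\PX$. We can \emph{swap} them, and obtain a model for $\PX$ with the transposed ordering, in three situations.
\begin{itemize}
\item If $i$ and $j$ are not adjacent, the model is unchanged.
\item If $i\to j$ is a Gaussian edge, apply one step of \eqref{e:rot} to $(F_i,F_j)$.
\item If $i\to j$ is a beta edge, factorize \eqref{e:beta} in the other direction.
\end{itemize}
Only the equations of $i$ and $j$ change, and they involve no variable that did not occur in one of them before.

A swap creates no gamma edge, since a changed equation has Gaussian noise, logit-beta noise or no parents. A Gaussian swap creates no beta edge. Indeed, the marginals of \eqref{e:beta} have exponential tails, so both ends of a beta edge lie outside $N$, and their equations are unchanged.

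\begin{lemm}\label{l:swap}
Let $M$ have no gamma edge, and let $M'$ generate the same distribution. Fix causal orderings $\sigma$ of $M$ and $\sigma'$ of $M'$. Then swaps transform $(M,\sigma)$ into $(M',\sigma')$, by moving the last node of $\sigma'$ to the last position, the second last to the second last position, and so on. No pair is swapped twice.
\end{lemm}

\begin{proof}
Let $s$ be last in $\sigma'$. By Theorem~\ref{t:main}, a rule applies to $s$ in the initial state of $(M,\sigma)$. If $s$ has no children, it can be moved to the end. Otherwise (E3) would exhibit a gamma edge, so the rule is (E2) or (E4). The edge from $s$ to its first child is then a Gaussian edge or, by Lemma~\ref{l:peel}, a beta edge. Move $s$ up to this child and swap them.

The new model has no gamma edge, so the argument can be repeated until $s$ is last. The other equations then form a model without gamma edges for the remaining variables. Induction on $p$ completes the proof, since an ordering determines its model.
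\end{proof}

\begin{proof}[Proof of part (c)]
If $M$ has no beta edge either, then no beta swap occurs in Lemma~\ref{l:swap}. The other swaps leave all equations outside $N$ unchanged.
\end{proof}

\subsection{Proof of the pairwise characterization (Theorem~\ref{t:order})}

\begin{proof}
By Theorem~\ref{t:func}, any other model for $\PX$ has $F'=OF$ up to additive constants, where $O$ is orthogonal and acts as the identity on the coordinates outside $N$. All three conditions in \eqref{e:V} are invariant under this substitution, so $\mathcal V$ is the same for all models.

In a causal ordering, $\D F$ and its inverse are lower triangular, and the entries of $\partial_i^2F$ vanish up to and including position $i$. Hence every ordering in $\SPX$ respects $\mathcal V$.

Conversely, let $\sigma$ respect $\mathcal V$, and take $\sigma'\in\SPX$ with $\sigma'\ne\sigma$. Some $i$ immediately precedes some $j$ in $\sigma'$ while $j$ precedes $i$ in $\sigma$. Then $(i,j)\notin\mathcal V$. If $i\to j$ is an edge of the model for $\sigma'$, triangularity gives
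\[
\partial_iF_j\not\equiv0,\qquad e_j^t(\D F)^{-1}e_i=-\frac{\partial_iF_j}{\partial_iF_i\,\partial_jF_j}\not\equiv0,\qquad e_j^t(\D F)^{-1}\partial_i^2F=-f_{j,i}''.
\]
So $i,j\in N$ and $f_{j,i}$ is affine. Whether or not they are adjacent, $i$ and $j$ can therefore be swapped. This reduces the number of pairs on which $\sigma'$ and $\sigma$ disagree. Repeating the step gives $\sigma\in\SPX$.
\end{proof}

\subsection{Proof of the characterizations under faithfulness (Theorem~\ref{t:faith})}

\begin{proof}
By Lemma~\ref{l:swap}, no model for $\PX$ has a gamma edge.

\emph{First claim of (b).}
Since $i\to j$ is covered, $j$ immediately follows $i$ in some causal ordering of $D$. Let $D_1$ be $D$ with this edge reversed. The swap gives a model whose DAG is a subgraph of $D_1$. As $D_1$ is Markov equivalent to $D$, the distribution is faithful to $D_1$ and is not Markov to a proper subgraph. So $D_1\in\DPX$.

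\emph{Part (c).}
Apply Lemma~\ref{l:swap} to the models of $D,D'\in\DPX$. By the first claim of (b), it suffices to show that each swapped edge $s\to c$ is covered, assuming that the current DAG lies in $\DPX$. Restrict the current DAG and $D'$ to $s$ and its predecessors in $\sigma'$. This set contains all parents of its nodes in both DAGs. The restrictions have the same skeleton and $v$-structures, and $s$ is a sink in the restriction of $D'$.

Any other parent $k$ of $c$ precedes $s$. It is adjacent to $s$, since otherwise $k\to c\leftarrow s$ would be a $v$-structure missing from $D'$. So $k\to s$. Conversely, a parent $k$ of $s$ is adjacent to $c$, since otherwise $k\to s\leftarrow c$ would be a $v$-structure of $D'$ only. So $k\to c$, and the edge is covered.

\emph{Second claim of (b).}
Let $i\to j$ be covered in $D$, and let $j\to i$ in $D'\in\DPX$. The sequence from (c) reverses this edge at some DAG $\tilde D$. We show that it is already a Gaussian or beta edge in $D$.

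Suppose that it is a Gaussian edge in $\tilde D$, so that $i,j\in N$. Let $\D_NF_N$ be the Jacobian of $F_N$ in the coordinates $x_N$. By Theorem~\ref{t:func}(a), the vector $(\D_NF_N)^{-1}\partial_i^2F_N$ is the same for all models. By triangularity, its entry $j$ is zero for $D'$ and equals $-f_{j,i}''$ for $D$. So the edge is Gaussian in $D$.

Suppose that it is a beta edge in $\tilde D$. Then $i,j\notin N$, and $(X_i,X_j)$ has density \eqref{e:beta}. A common parent $k$ of $i$ and $j$ in $D$ would be a child of both in $\tilde D$. Both of these edges would have been reversed as beta edges, and the later reversal would leave $k$ with two parents. But reversing a beta edge leaves its former source with exactly one parent. So there is no such $k$. Since $i\to j$ is covered in $D$, it is a beta edge there.

\emph{Part (a).}
This follows from (b) as in \cite{REB}. Every member of $\DPX$ is a consistent extension. Conversely, a consistent extension $D'$ is Markov equivalent to any $D\in\DPX$, and so it is reached from $D$ by reversals of distinct covered edges. If one of them left $\DPX$, then by (b) the first such edge would be directed in $G_{\DPX}$, opposite to its direction in $D'$. This is impossible.
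\end{proof}

\subsection{Proofs for the exceptional families (Theorem~\ref{t:sharp} and Corollary~\ref{c:np})}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(a)]
\emph{Construction.}
Let $q$ have parameters $\tau,\lambda,b$. Put $u_j=e^{\lambda x_j}$, $S_2=u_2$, and $S_j=(1+u_j)S_{j-1}$ for $j\ge3$. Define
\[
T_2=(p-1+u_1)u_2,\qquad T_j=(p+1-j+u_1)\,u_jS_{j-1}\quad(3\le j\le p).
\]
Let $X_1$ have density proportional to $u_1^b\prod_{k=1}^{p-1}(k+u_1)^{-b}$, which is integrable because $p\ge3$. Define $X_j$ for $j\ge2$ by $T_j(X)=\tau e^{\lambda\eps_j}$, with independent $\eps_j$ of density $q$. Taking logarithms gives a model \eqref{e:model} with a complete DAG. Example~\ref{ex:three} is the case $p=3$ and $\tau=\lambda=b=1$.

For $2\le n\le p$, the first $n$ equations form a model. In its initial state all nodes have type L, and the weights are
\begin{equation}\label{e:weights}
h_1=u_1^b\prod_{k=1}^{p-n}(k+u_1)^{-b},\qquad h_2=u_2^{(n-1)b},\qquad h_j=u_j^b(1+u_j)^{(n-j)b}\quad(3\le j\le n).
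\end{equation}
Since $u_jS_{j-1}=S_j-S_{j-1}$, summation by parts gives
\begin{equation}\label{e:Q}
Q:=\sum_{j=2}^pT_j=S_2+\dots+S_{p-1}+(1+u_1)(1+u_p)S_{p-1}.
\end{equation}
By \eqref{e:weights} with $n=p$ and \eqref{e:Q}, the density of $X$ is symmetric in $x_1$ and $x_p$. Both stated orderings therefore lie in $\SPX$, and both DAGs are complete.

\emph{There are no other orderings.}
In the model on the first $n$ nodes, a node $s<n$ has children, so only (E3) could remove it. If $3\le s<n$, or if $s=1$ and $n<p$, the weight in \eqref{e:weights} does not have the required form. If $s=2<n$, then $\kappa=0$ and $A=\sum_{j=2}^nT_j/u_2$ would have to be a product function. But as $u_4,\dots,u_n\to0$, it tends to
\[
(p-1+u_1)+(p-2+u_1)u_3,
\]
which is not a product. So an ordering in $\SPX$ ends in $1$ or $p$, and if it ends in $p$ it is $(1,\dots,p)$. The other case follows by symmetry.

\emph{Faithfulness.}
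Put $w_2=u_2$, $w_k=1+u_k$ for $3\le k\le p$, and $w_{p+1}=1+u_1$. The law of $w$ has density proportional to $e^{-Q}$ with respect to a product of $\sigma$-finite measures, where
\[
Q=\sum_{2\le l\le p+1,\ l\ne p}w_2\cdots w_l.
\]
The measure for $w_2$ is $w_2^{B-1}dw_2$, with $B=(p-1)b$. It suffices to exclude that $w_i$ and $w_j$ are conditionally independent given $w_S$, for any $i<j$ and any set $S$ of other indices. Suppose that they are.

Write $Q=C_0+w_i(C_1+C_2w_j)$, where the $C_k\geq0$ involve neither $w_i$ nor $w_j$. Fix $w_S$ outside a null set, and let $\nu$ be the product measure of the variables outside $S\cup\{i,j\}$. Let $\nu_t$ be the image of $e^{-C_0}\nu$ under $C_1+C_2t$. By conditional independence, the Laplace transform of $\nu_t$ at $w_i$ is almost everywhere a finite positive product of a function of $w_i$ and a function of $t$. By uniqueness of Laplace transforms, there are $1<t<t'$ such that $\nu_t$ and $\nu_{t'}$ are proportional and have finite Laplace transforms on a half-line.

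If $i=2$ or $2\in S$, then $C_2$ is bounded below by a positive constant. The support of $\nu_{t'}$ then begins strictly to the right of that of $\nu_t$, a contradiction.

Otherwise $w_2$ is integrated out, and $C_k=w_2\tilde C_k$. As $w_k\ge1$ for $k\ge3$, we have $1\le\tilde C_0\le p\tilde C_2$. Let $\tilde\nu$ be $\nu$ without its factor for $w_2$. The Lebesgue density of $\nu_t$ at $r>0$ is
\[
r^{B-1}\int e^{-rZ_t}(\tilde C_1+\tilde C_2t)^{-B}\,d\tilde\nu,\qquad Z_t=\frac{\tilde C_0}{\tilde C_1+\tilde C_2t}.
\]
By uniqueness of Laplace transforms again, $Z_t$ and $Z_{t'}$ have the same essential supremum under $\tilde\nu$. This contradicts $1/Z_{t'}\ge1/Z_t+(t'-t)/p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}(b)]
Let $q$ have parameters $\tau,\lambda,b,\gamma$, and choose $0<a<\gamma-b$. For $k=2,3$, let $(X_1,X_k)$ have density proportional to $u^av^b(1+u+v)^{-\gamma}$, with $u=e^{x_1}$ and $v=\tau e^{\lambda x_k}$. Let $X_2$ and $X_3$ be conditionally independent given $X_1$. Both edges are beta edges with noise density $q$. Swaps in $(1,2,3)$ and $(1,3,2)$ give the two stated orderings. Node $1$ has two children of type R, so no rule removes it from the initial state.
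\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:np}]
The following betweenness problem is NP-complete \cite{Opatrny}. Given triples $(x,y,z)$ of distinct elements of a finite set, decide whether some linear order places $y$ between $x$ and $z$ in every triple.

Take an isolated node for each element. For each triple take two copies $\{1,2,3\}$ and $\{1',2',3'\}$ of Example~\ref{ex:three}, and impose
\[
x\prec1,\quad z\prec3,\quad2\prec y\qquad\text{and}\qquad1'\prec x,\quad3'\prec z,\quad y\prec2',
\]
where $\prec$ means ``precedes''. By independence, an ordering lies in $\SPX$ exactly when it orders each copy as $(1,2,3)$ or $(3,2,1)$. Given an order of the elements, the first copy can be inserted exactly when $y$ follows $x$ or $z$. The second can be inserted exactly when $y$ precedes $x$ or $z$. Together these say that $y$ lies between $x$ and $z$.
\end{proof}

\begin{thebibliography}{99}

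\bibitem{ACS} B.~C. Arnold, E. Castillo and J.~M. Sarabia (1999). \emph{Conditional Specification of Statistical Models}. Springer.

\bibitem{Cai} M. Cai, P. Gao and H. Hara (2024). Learning linear acyclic causal model including Gaussian noise using ancestral relationships. arXiv:2409.00417.

\bibitem{Chickering} D.~M. Chickering (1995). A transformational characterization of equivalent Bayesian network structures. In \emph{Proc. 11th Conference on Uncertainty in Artificial Intelligence}.

\bibitem{Cramer} H. Cram\'er (1936). \"Uber eine Eigenschaft der normalen Verteilungsfunktion. \emph{Math. Z.} 41, 405--414.

\bibitem{Dai} H. Dai, I. Albrecht, P. Spirtes and K. Zhang (2026). Distributional equivalence in linear non-Gaussian latent-variable cyclic causal models: characterization and learning. arXiv:2603.04780.

\bibitem{Hoyer08} P.~O. Hoyer, A. Hyv\"arinen, R. Scheines, P. Spirtes, J. Ramsey, G. Lacerda and S. Shimizu (2008). Causal discovery of linear acyclic models with arbitrary distributions. In \emph{Proc. 24th Conference on Uncertainty in Artificial Intelligence}, 282--289.

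\bibitem{Hoyer09} P.~O. Hoyer, D. Janzing, J.~M. Mooij, J. Peters and B. Sch\"olkopf (2009). Nonlinear causal discovery with additive noise models. In \emph{Advances in Neural Information Processing Systems 21}.

\bibitem{Jarai} A. J\'arai (2005). \emph{Regularity Properties of Functional Equations in Several Variables}. Springer.

\bibitem{Ni} Y. Ni (2026). Causal discovery beyond conditional independence: identifiability, algorithms, and statistical inference for directed acyclic and cyclic graphs. arXiv:2610.23543.

\bibitem{Opatrny} J. Opatrny (1979). Total ordering problem. \emph{SIAM J. Comput.} 8, 111--114.

\bibitem{Peters} J. Peters, J.~M. Mooij, D. Janzing and B. Sch\"olkopf (2014). Causal discovery with continuous additive noise models. \emph{J. Mach. Learn. Res.} 15, 2009--2053.

\bibitem{REB} D. Rothenh\"ausler, J. Ernest and P. B\"uhlmann (2018). Causal inference in partially linear structural equation models. \emph{Ann. Statist.} 46, 2904--2938. arXiv:1607.05980.

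\bibitem{Shimizu} S. Shimizu, P.~O. Hoyer, A. Hyv\"arinen and A. Kerminen (2006). A linear non-Gaussian acyclic model for causal discovery. \emph{J. Mach. Learn. Res.} 7, 2003--2030.

\bibitem{VP} T. Verma and J. Pearl (1990). Equivalence and synthesis of causal models. In \emph{Proc. 6th Conference on Uncertainty in Artificial Intelligence}.

\bibitem{ZH} K. Zhang and A. Hyv\"arinen (2009). On the identifiability of the post-nonlinear causal model. In \emph{Proc. 25th Conference on Uncertainty in Artificial Intelligence}. arXiv:1205.2599.

\end{thebibliography}

\end{document}
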